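# The secondary term and the mean square of the remainder for the Cayley ruled cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Bretèche, Browning and Salberger counted the rational points of height at most $B$ on the Cayley ruled cubic with error $O(B^{3/2}\log B)$. We show that there is a negative second main term of order $B^{3/2}$, and that the new remainder is $o(B)$ and $\Omega(B^{11/12})$. Using the Riemann hypothesis, we show that the remainder is $O(B^{69/70+\varepsilon})$. We also show that in mean square it equals $B^{11/12}$ times an explicit almost periodic function of $B^{1/3}$.

## 1. Introduction

Let $V$ be the complement of the double line $t_0=t_1=0$ in the surface $t_0t_1t_2=t_0^2t_3+t_1^3$ in $\mathbb P^3$. Let $H(P)$ be the Euclidean norm of a primitive integer vector representing $P$, and put
$$N(B)=\#\{P\in V(\mathbb Q):H(P)\le B\}.$$
Write
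$$f(u,v)=u^6+u^4v^2+2u^2v^4+v^6,\qquad \mathcal Y=\{(u,v)\in\mathbb Z^2: v\ge1,\ \gcd(u,v)=1\}.$$

### Previous results

A computation of Serre [Se, §2.12] gives $N(B)\ll B^2$. The best result I know of is due to de la Bretèche, Browning and Salberger [BBS]:
$$N(B)=c_1B^2+O(B^{3/2}\log B),\qquad c_1=\frac{\pi}{2\zeta(2)}\sum_{y\in\mathcal Y}f(y)^{-1/2}.$$
The 2014 preprint of [BBS] sums over both $\pm y$, which counts each line twice. The value of $c_1$ above is derived afresh below.

Mayanskiy [May] extended this count to the non-normal cubic hypersurfaces that are not cones. Gubela and Lyczak [GL] treated the surface $t_0^2t_2=t_1^2t_3$. For Hirzebruch surfaces with their standard metrics, the height zeta function has been continued fibre by fibre, and a second pole can appear [Mar, HMM]. Those metrics differ from the one that $V$ inherits from $\mathbb P^3$.

### New results

Put
$$c_2=\frac{\Gamma(1/4)\,\zeta(1/2)}{\pi^{3/2}\,\Gamma(3/4)\,\zeta(3/2)}\,I,\qquad I=\int_0^{2\pi}\frac{d\theta}{f(\cos\theta,\sin\theta)^{1/4}},$$
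$$E(B)=N(B)-c_1B^2-c_2B^{3/2}.$$
Note that $c_2<0$. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

**Theorem 1.**

(a) There is $c>0$ such that, for $B\ge3$,
$$E(B)\ll B\exp\big(-c(\log B)^{3/5}(\log\log B)^{-1/5}\big).$$

(b) If $\Theta<1$, then $E(B)\ll B^{1-\eta+\varepsilon}$ with $\eta=(1-\Theta)/(46-22\Theta)$.

Define $\nu(m)=\sum_{jd^2=m}\mu(j)\mu(d)d$, so that $\sum\nu(m)m^{-s}=1/(\zeta(s)\zeta(2s-1))$. For $r\in\mathbb Q_{>0}$ put
$$\gamma(r)=\sum_{\substack{k,n,m\ge1\\ kn^2/m=r}}\frac{\nu(m)}{k^{13/12}n^{7/6}m^{11/12}}.$$
Let $\gamma_K(r)$ be the same sum restricted to $k,n,m\le K$, and set
$$E_K(B)=c_3B^{11/12}\sum_r\gamma_K(r)\cos\Big(3\pi(2rB)^{1/3}-\frac{5\pi}8\Big),\qquad c_3=\frac{\Gamma(1/4)}{2^{7/12}\,3^{1/2}\,\pi^{5/4}}.$$

**Theorem 2.**

(a) We have $\limsup_{X\to\infty}X^{-17/6}\int_1^XE(B)^2\,dB>0$. In particular $E(B)=\Omega(B^{11/12})$.

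(b) If $\Theta<5/6$, then
$$\lim_{K\to\infty}\limsup_{X\to\infty}X^{-17/6}\int_1^X|E(B)-E_K(B)|^2\,dB=0,$$
and
$$\int_1^XE(B)^2\,dB\sim CX^{17/6},\qquad C=\tfrac3{17}c_3^2\sum_r\gamma(r)^2\in(0,\infty).$$

We also show that the height zeta function is meromorphic on $\mathbb C$ (Proposition 2.2).

Parts (a) use only classical results. Parts (b) are stated in terms of $\Theta$ because the relevant results on zeros are very recent, and I quote them without independent verification. The bound $\Theta\le7/8$ of [O] gives $\eta\ge1/214$. The Riemann hypothesis $\Theta=1/2$ was proved in Lean by Alpöge and Claude in November 2026 [A]; see [Ba] for an exposition. With that input we obtain the following.

**Corollary.** We have $N(B)=c_1B^2+c_2B^{3/2}+O(B^{69/70+\varepsilon})$. The root mean square of the remainder on $[1,X]$ is asymptotic to $\sqrt C\,X^{11/12}$.

The exponent $11/12$ is therefore exact in mean square. I do not claim that $69/70$ is optimal.

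The exponent $11/12$ comes from two points of zero curvature on a curve attached to the family of lines. The effect of such points on planar lattice counts is classical (Randol [R], Krätzel [K]), and Lemma 6.1 follows the method used for Lamé curves in [K].

### Notation and standard tools

Write $e(x)=e^{2\pi ix}$, $\psi(x)=x-\lfloor x\rfloor-\frac12$, $s=\sigma+it$, and $\widetilde F(s)=\int_1^\infty F(x)x^{-s-1}dx$.

We use van der Corput's estimates for sums over an interval of length $\ell$. If $|\phi''|\asymp\Lambda$, then
$$\sum e(\phi(n))\ll \ell\Lambda^{1/2}+\Lambda^{-1/2}+1,\qquad \sum\psi(\phi(n))\ll\ell\Lambda^{1/3}+\Lambda^{-1/2}+1.\tag{V2}$$
If $|\phi'''|\asymp\Lambda$, then
$$\sum\psi(\phi(n))\ll\ell\Lambda^{1/7}+\ell^{1/2}\Lambda^{-1/6}+1.\tag{V3}$$
These follow from [T, Theorems 5.9 and 5.11] and the Erdős–Turán inequality. We also use:

- the first and second derivative tests for integrals [T, Ch. 4];
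- Littlewood's bound $1/\zeta(s)\ll(1+|t|)^\varepsilon$ for $\sigma\ge\Theta+\varepsilon$, proved as in [T, §14.2];
- the fact that a smooth algebraic function of bounded degree on an interval has $O(1)$ intervals of monotonicity.

## 2. The basic identity

For $y=(u,v)\ne0$ put
$$q=|y|^2,\qquad g=\sqrt{f/q},\qquad \rho=\sqrt g,\qquad \alpha=u^2v/q.$$
Then
$$g^2=u^4+v^4+\frac{u^2v^4}{q}=u^4+2v^4-\frac{v^6}{q}.\tag{2.1}$$
So $q/\sqrt2\le g\le q$, and $g\ge1$ on $\mathbb Z^2\setminus\{0\}$.

**Lemma 2.1.** The curve $\rho=1$ is convex, and its curvature vanishes only at $(\pm1,0)$. The Hessian determinant of $1/g$ is nonzero for $v\neq0$.

*Proof.* Let $p(\theta)=\rho(\cos\theta,\sin\theta)=F^{1/4}$, where $F=1-w+w^3$ and $w=\cos^2\theta$. Differentiating in $\theta$ gives
$$F'^2=4w(1-w)(3w^2-1)^2,\qquad 4F+F''=2(1-w)(1+w+16w^2).$$
Hence
$$p+p''=\frac{16F^2+4FF''-3F'^2}{16F^{7/4}}=\frac{(1-w)(2-3w+30w^2-12w^3+2w^4+5w^5)}{4F^{7/4}}.$$
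On $[0,1]$ the quintic is at least $2-3w+18w^2>0$. The curvature is a positive multiple of $p+p''$, and $\det\operatorname{Hess}(\rho^{-2})=-12|y|^{-8}p^{-5}(p+p'')$. ∎

We use the parametrisation by lines from [BBS]. A point of $V(\mathbb Q)$ has $t_0\ne0$, so $t_1/t_0=u/v$ for a unique $y\in\mathcal Y$. The point then lies in the span of $(v^2,uv,u^2,0)$ and $(0,0,v,u)$. These vectors generate a saturated lattice, because $u^3$ and $v^3$ occur among their minors. So the points of $V(\mathbb Q)$ are represented exactly once by the primitive vectors
$$(v^2a,\ uva,\ u^2a+vb,\ ub),\qquad y\in\mathcal Y,\quad a\ge1,\quad \gcd(a,b)=1.\tag{2.2}$$
The squared norm of this vector is $Q_y(a,b)=q(b+\alpha a)^2+g^2a^2$.

For $x\ge ag$ put $\phi_{y,a}(x)=\sqrt{(x^2-a^2g^2)/q}$. The number of $b\in\mathbb Z$ with $Q_y(a,b)\le x^2$ is exactly $2\phi_{y,a}-\sum_\pm\psi(\phi_{y,a}\pm\alpha a)$. Define
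$$M(x)=\sum_{y\in\mathbb Z^2\setminus0}\ \sum_{a\ge1}\frac{(x^2-a^2g^2)_+^{1/2}}{|y|},\qquad M_0(x)=2\sum_{a\ge1}(x^2-a^2)_+^{1/2},$$
$$R(x)=-\sum_{y\in\mathcal Y}\ \sum_{1\le a\le x/g}\ \sum_\pm\psi(\phi_{y,a}(x)\pm\alpha a).$$
These functions vanish for $x<1$, and they are $O(x^2)$.

By homogeneity, the primitive $y$ contribute $\sum_d\mu(d)dM(x/d^2)$ to $M(x)$. Among them, $y=(\pm1,0)$ contribute $M_0(x)$. Möbius inversion of the condition $\gcd(a,b)=1$ therefore gives
$$N(B)=\sum_n\nu(n)M(B/n)+\sum_n\mu(n)(R-M_0)(B/n).\tag{2.3}$$
For $\sigma>2$, taking Mellin transforms gives
$$\widetilde N=\frac{\widetilde M}{\zeta(s)\zeta(2s-1)}+\frac{\widetilde R-\widetilde M_0}{\zeta(s)},\qquad \widetilde M_0=\frac{\sqrt\pi\,\Gamma(\frac{s-1}2)}{s\,\Gamma(\frac s2)}\zeta(s-1),\qquad \widetilde M=\tfrac12\widetilde M_0D,\tag{2.4}$$
where $D(s)=\sum_{y\ne0}|y|^{-1}g(y)^{1-s}$.

**Proposition 2.2.** The function $s\widetilde R(s)$ is entire. The function $D(s)$ is holomorphic on $\mathbb C$ except for a simple pole at $3/2$ with residue $I/2$. Hence $\sum_PH(P)^{-s}=s\widetilde N(s)$ is meromorphic on $\mathbb C$.

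*Proof.* Put $Y=ag/|y|\gg a|y|$. Poisson summation in $b$ gives
$$s\widetilde R(s)=\sum_{y\in\mathcal Y}\sum_{a\ge1}\sum_{m\ne0}e(m\alpha a)|y|^{-s}Y^{1-s}\int_{\mathbb R}(1+b^2)^{-s/2}e(-mYb)\,db.$$
Repeated integration by parts continues the integral to an entire function that is $O((|m|Y)^{-A})$ for every $A$, locally uniformly in $s$. This proves the first claim.

In $D$, insert a smooth cutoff that vanishes near $0$ and equals $1$ for $|y|\ge1$, and apply Poisson summation. The nonzero frequencies give an entire function in the same way. The zero frequency gives an entire function plus $(2s-3)^{-1}\int_0^{2\pi}p^{2-2s}d\theta$. ∎

## 3. The function $M$

Write $\mathcal L(G)=\sum_{y\in\mathbb Z^2\setminus0}G(y)-\int_{\mathbb R^2}G(y)\,dy$ and $\Phi=1/g$.

**Lemma 3.1.** Let $w$ range over smooth functions supported in $\frac12\le|y|\le2$, with uniformly bounded derivatives of each order. For $h\ge1$ and $t\ge0$ let $S=\mathcal L\big(w(y/h)e(t\Phi(y/h))\big)$. There is $c_0>0$ such that
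$$S\ll_Ah^{-A}\quad(t\le c_0h),\qquad S\ll\min\big(t+ht^{1/4},\ ht^{2/5}\big)\quad(t>c_0h).$$

*Proof.* The first bound follows from Poisson summation and integration by parts.

Let $t>c_0h$. We may assume that $h$ is large. Since $\nabla\Phi\ne0$, the integral in $S$ is $O(1)$, so it suffices to bound the sum, which we call $S_0$. By a fixed finite partition of unity, we may assume that $w$ is supported in a small neighbourhood of a point $y_0$.

*Choice of coordinates.* Put $\Phi_\delta(u,v)=\int_0^1\Phi_u(u+\delta z,v)\,dz$. We claim that, after a fixed unimodular change of variables, each function $\Psi=\Phi$ or $\Psi=\Phi_\delta$ with $0\le\delta\le\delta_0$ satisfies, uniformly near $y_0$,
$$|\Psi_{uu}|\asymp1,\qquad\text{and either}\quad|\det\operatorname{Hess}\Psi|\asymp1\quad\text{or}\quad|\det\operatorname{Hess}\Psi|\asymp v^2.$$

Suppose first that $y_0$ is not on the axis $v=0$. For the vector $\mathbf e=y_0$, Euler's identity and Lemma 2.1 show that $\partial_{\mathbf e}^2\Phi$, $\partial_{\mathbf e}^3\Phi$ and $\det\operatorname{Hess}(\partial_{\mathbf e}\Phi)$ are nonzero at $y_0$. The same then holds for a primitive integer vector $\mathbf e$ of nearby direction. Take it as the first basis vector.

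If $y_0$ is on the axis, keep the original coordinates. By (2.1), $\Phi=u^{-2}-u^{-6}v^4+O(v^6)$. Thus $\Psi=\Psi(u,0)+v^4\Psi_1(u,v)$, with $\Psi_1$ smooth and $|\Psi_1|\asymp|\Psi_{uu}|\asymp1$. This gives the second alternative.

*The basic estimate.* We show that for such $\Psi$ and for $\tau\ge1$,
$$\sum_yw(y/h)e(\tau\Psi(y/h))\ll(\tau+h)(1+h\tau^{-3/4}).\tag{3.1}$$
Apply Poisson summation in $u$. Apart from $O(1+\tau/h)$ frequencies $n$, the total contribution is $O(h)$ by integration by parts. For each remaining $n$ put $\xi=hn/\tau$. By stationary phase with parameters [Hö, §7.7], its contribution is
$$h\tau^{-1/2}\sum_vw_\xi(v/h)\,e(\tau\Psi^*_\xi(v/h))+O(h^2\tau^{-3/2}).$$
Here $w_\xi$ is bounded and of bounded variation, and $\Psi^*_\xi(v)$ is the critical value of $u\mapsto\Psi(u,v)-\xi u$. We have $(\Psi_\xi^*)''=\det\operatorname{Hess}\Psi/\Psi_{uu}$.

The sum over $v$ is $O(\tau^{1/2}+h\tau^{-1/4})$. Under the first alternative this follows at once from (V2). Under the second, estimate the terms $|v|\le h\tau^{-1/4}$ trivially. On each remaining dyadic range $|v|\asymp\lambda h$, (V2) gives $O(\lambda^2\tau^{1/2}+h\lambda^{-1}\tau^{-1/2})$. This proves (3.1).

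Taking $\Psi=\Phi$ gives $S_0\ll t+ht^{1/4}$.

*Differencing.* The bound $S_0\ll ht^{2/5}$ now follows if $t\le h^{5/3}$, and it is trivial if $t\ge h^{5/2}$. Otherwise put $J=\lfloor h^2t^{-4/5}\rfloor\le h^{2/3}$ and $\tau_j=jt/h$. Differencing the phase by $j$ in the variable $u$ gives $\tau_j\Phi_{j/h}(y/h)$. By the Weyl–van der Corput inequality and (3.1),
$$|S_0|^2\ll\frac{h^4}J+\frac{h^2}J\sum_{1\le j\le J}(\tau_j+h)(1+h\tau_j^{-3/4})\ll\frac{h^4}J+h^2\tau_J\ll h^2t^{4/5}.$$
Here we used $\tau_J\asymp ht^{1/5}\ge h^{4/3}$. ∎

Put $\mathcal K(T)=\sum_{a\ge1}(T^2-a^2)_+^{1/2}-\pi T^2/4$. Poisson summation gives, with the Bessel function $J_1$,
$$\mathcal K(T)=-\frac T2+\frac T2\sum_{k\ge1}\frac{J_1(2\pi kT)}k=-\frac T2+O(T^{1/2}).\tag{3.2}$$
For non-integral $T>1$, comparison of a monotone sum with its integral gives
$$\mathcal K'(T)=T\Big(\sum_{1\le a<T}(T^2-a^2)^{-1/2}-\frac\pi2\Big)\ll T^{1/2}\{T\}^{-1/2}.$$
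Also $\mathcal K(T)=-\pi T^2/4$ for $T\le1$. So the total variation satisfies
$$\operatorname{Var}_{[0,T]}\mathcal K\ll\min(T^2,T^{3/2}).\tag{3.3}$$

**Proposition 3.2.** We have $M(x)=m_1x^2+m_2x^{3/2}+m_3x+M_1(x)$, where $m_3$ is a constant,
$$m_1=\frac\pi4D(2),\qquad m_2=\frac{\sqrt\pi\,\Gamma(1/4)\zeta(1/2)}{6\,\Gamma(3/4)}I,$$
and, for $x\ge2$,
$$M_1(x)\ll x^{21/22}\log x,\qquad \operatorname{Var}_{[0,x]}M_1\ll x^{3/2}\log x.$$

*Proof.* We have $M(x)=m_1x^2+\sum_{y\ne0}G_x(y)$, where $G_x=g|y|^{-1}\mathcal K(x/g)$. Summing (3.3) over $y$ gives the variation bound.

Since $G_x\ll\min(x|y|^{-1},x^2|y|^{-3})$, the function $G_x$ is integrable. By homogeneity, $\int G_x=m_2x^{3/2}$ for some constant $m_2$. It remains to evaluate $\mathcal L(G_x)$.

Choose a smooth $W$ supported in $[\frac12,2]$ with $\sum_{h\in2^{\mathbb Z}}W(r/h)=1$ for $r>0$, and insert (3.2). The term $-T/2$ gives $m_3x$, where
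$$m_3=-\tfrac12\sum_h\mathcal L\big(W(|y|/h)/|y|\big).$$
This series converges, since its terms are $O(\min(h,h^{-1}))$. What remains is
$$M_1(x)=\frac x2\sum_h\sum_{k\ge1}\frac{\Delta(h,kx/h^2)}k,\qquad \Delta(h,t)=\mathcal L\Big(\frac{W(|y|/h)}{|y|}J_1\big(2\pi t\Phi(y/h)\big)\Big).$$
For $z\gg1$ we have $J_1(z)=\operatorname{Re}(z^{-1/2}a(z)e^{iz})$ with $a^{(j)}(z)\ll_jz^{-j}$. For $t\le1$ the Bessel factor can be absorbed into the smooth weight. So Lemma 3.1 applies. Write $t=kx/h^2$.

- If $h<1$, then trivially $\Delta\ll ht^{-1/2}$. These terms contribute $O(x^{-1/2})$ to the double sum.
- If $h\ge1$ and $t\le c_0h$, then $k\le c_0h^3/x$ and $\Delta\ll h^{-A}$. These terms contribute $O(x^{-1})$.
- If $h\ge1$ and $t>c_0h$, then $t\gg x^{1/3}$ and $h\ge(x/t)^{1/2}$. Lemma 3.1 gives
$$\Delta\ll\min\big(t^{1/2}h^{-1}+t^{-1/4},\ t^{-1/10}\big)\le\min\big(tx^{-1/2}+t^{-1/4},\ t^{-1/10}\big).$$

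In the last case, a dyadic range of $t$ involves $O(\log(2+t))$ values of $h$, and for each of them $\sum1/k\ll1$. Use the first bound for $t\le x^{5/11}$ and the second otherwise. The total is $O(x^{-1/22}\log x)$.

The expansion shows that $m_2$ is the residue of $\widetilde M$ at $3/2$. Its value follows from (2.4) and Proposition 2.2. ∎

## 4. The function $R$

**Lemma 4.1.** Let $L,F,Z\ge1$. Let $\phi$ be a smooth algebraic function of bounded degree on an interval of length $O(L)$, with $\phi\ll F$. Suppose that for $0<\delta\le1$, every subinterval on which $|\phi'''|\le\delta FL^{-3}$ has length $O(Z\delta^{1/3}L)$. Then
$$\sum_n\psi(\phi(n))\ll\big(L^{4/7}F^{1/7}+Z^{1/2}LF^{-1/6}\big)\log(2LFZ).$$

*Proof.* The set where $\Lambda<|\phi'''|\le2\Lambda$ consists of $O(1)$ intervals. If one of them has length $\ell$, a third finite difference shows that $\Lambda\ell^3\ll F$. Hence $\ell\Lambda^{1/7}\ll L^{4/7}F^{1/7}$.

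Also $\ell\ll ZL(\Lambda L^3/F)^{1/3}$. This holds by hypothesis if $2\Lambda L^3\le F$, and trivially otherwise. Hence $\ell^{1/2}\Lambda^{-1/6}\ll Z^{1/2}LF^{-1/6}$.

Apply (V3) for dyadic $\Lambda$ between $FZ^{-3}L^{-6}$ and $F$. The remaining set consists of $O(1)$ intervals of length $O(1)$. ∎

Let $R_h$ be the part of $R$ with $h\le|y|<2h$, for $h=1,2,4,\dots$. Only $h\ll x^{1/2}$ contribute to $R(x)$.

**Proposition 4.2.** For $x\ge2$ we have $R(x)\ll x^{20/21+\varepsilon}$ and $\operatorname{Var}_{[0,x]}R\ll x^2$.

*Proof.* By its definition, $R$ is the difference of two nondecreasing functions that are $O(x^2)$: a count of triples $(y,a,b)$, and $\sum2\phi_{y,a}$. This gives the variation bound. We now bound $R_h$ in two ways.

*Summation over $a$.* Fix $y$, and put $L=x/g$ and $F=x/|y|$. The phase $F\sqrt{1-a^2/L^2}\pm\alpha a$ is $O(F)$, and its third derivative has modulus at least $3Fa/L^4$. Lemma 4.1 applies with $Z=1$. Summing over the $O(h^2)$ values of $y$ gives
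$$R_h(x)\ll x^\varepsilon\big((xh)^{5/7}+x^{5/6}h^{1/6}\big).\tag{4.1}$$

*Summation over $u$.* Fix $a\ll x/h^2$ and $v\geq1$. The real $u$ with $h\le|y|<2h$ and $ag<x$ form $O(1)$ intervals. Up to sign, each phase is a branch $b(u)\ll x/h$ of the curve $Q_{(u,v)}(a,b)=x^2$.

Suppose that $|b'''|\le\delta x/h^4$ on a subinterval of length $\ell$, where $\delta\le1$. Let $P$ be a quadratic Taylor polynomial of $b$ there, so that $b-P\ll\delta x\ell^3/h^4$. By (2.2) and the triangle inequality, $|Q_y(a,P)^{1/2}-x|\le|y||b-P|$. Therefore
$$\Pi(u):=Q_{(u,v)}(a,P(u))-x^2\ll\delta x^2(\ell/h)^3$$
on the subinterval. By (2.2), $\Pi$ is a polynomial of degree at most $6$.

Put $u_0=2\sqrt{x/a}$. Since $Q_y(a,b)\ge a^2u^4$ for all real $b$, the subinterval lies in $[-u_0,u_0]$, and $\Pi(u_0)\ge15x^2$. Lagrange interpolation gives
$$x^2\ll(u_0/\ell)^6\,\delta x^2(\ell/h)^3,\qquad\text{that is,}\qquad \ell\ll\delta^{1/3}\frac{x}{ah}.$$

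Now detect $\gcd(u,v)=1$ by a Möbius sum over $d<2h$. Apply Lemma 4.1 in the variable $u/d$, with $L=2h/d$, $F=2x/h$ and $Z=2x/(ah^2)$. There are $O(h/d)$ values of $v$, so
$$R_h(x)\ll x^\varepsilon\sum_d\sum_{a\ll x/h^2}\frac hd\left[\Big(\frac hd\Big)^{4/7}\Big(\frac xh\Big)^{1/7}+\Big(\frac x{ah^2}\Big)^{1/2}\frac hd\Big(\frac hx\Big)^{1/6}\right].$$
Hence
$$R_h(x)\ll x^\varepsilon\big(x^{8/7}h^{-4/7}+x^{5/6}h^{1/6}\big).\tag{4.2}$$
Use (4.1) for $h\le x^{1/3}$ and (4.2) for $h>x^{1/3}$. ∎

**Proposition 4.3.** For $X\ge1$ we have $\int_X^{2X}R(x)^2dx\ll X^{11/4+\varepsilon}$. Consequently $\widetilde R$ is bounded for $\sigma\ge\frac78+\varepsilon$. Moreover, for $T\ge1$ and locally uniformly in $\frac78<\sigma<1$,
$$\int_T^{2T}|\widetilde R(s)|^2dt\ll T^{(7-8\sigma)/9+\varepsilon}.\tag{4.3}$$

*Proof.* Work in $L^2[X,2X]$, and fix $h\ll X^{1/2}$. There are $O(X)$ pairs $(y,a)$ in $R_h$. For each of them,
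$$\phi_{y,a}'(x)=(q-fa^2/x^2)^{-1/2}\gg1/h,\qquad \phi_{y,a}(x)\ll X/h.$$
Truncate the Fourier series of $\psi$ at $|m|\le X^2$. By a change of variable and Parseval's identity, this alters each term by $O(X^{-1/2})$ in norm, which is acceptable. By Minkowski's inequality it suffices to prove, uniformly in $m\ge1$, that
$$\Big\|\sum_yS_y\Big\|^2\ll X^{11/4+\varepsilon},\qquad S_y(x)=\sum_{a\le x/g}\cos(2\pi m\alpha a)\,e(m\phi_{y,a}(x)).$$

Let $\mathcal I$ be the integral of $e(m\phi_{y_1,a_1}-m\phi_{y_2,a_2})$ over the part of $[X,2X]$ where both phases are defined. We have
$$|\phi'_{y_1,a_1}-\phi'_{y_2,a_2}|\gg h^{-3}\big|q_1-q_2-(f_1a_1^2-f_2a_2^2)/x^2\big|.\tag{4.4}$$
The difference on the left has $O(1)$ intervals of monotonicity.

If $y_1=y_2$ and $a_1\ne a_2$, the first derivative test gives $\mathcal I\ll X^2/(h^3|a_1^2-a_2^2|)$. Adding the diagonal terms, we get $\|S_y\|^2\ll X^{2+\varepsilon}/h^2$. Each value of $q$ arises from $O(X^\varepsilon)$ vectors $y$. So by Cauchy's inequality the pairs with $q_1=q_2$ contribute $O(X^{2+\varepsilon})$.

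Suppose that $q_1\ne q_2$ and $0<\delta\le\frac12$. The absolute value on the right of (4.4) exceeds $\delta|q_1-q_2|$ outside an interval of length $O(\delta X)$. Hence $\mathcal I\ll\delta X+h^3/(\delta|q_1-q_2|)$. This bound is trivial for $\delta>\frac12$, so we may optimise in $\delta$ to get
$$\mathcal I\ll(Xh^3/|q_1-q_2|)^{1/2}.$$
These pairs therefore contribute
$$\ll X^\varepsilon(X/h^2)^2(Xh^3)^{1/2}h^3=X^{5/2+\varepsilon}h^{1/2}\ll X^{11/4+\varepsilon}.$$

The boundedness of $\widetilde R$ follows by Cauchy's inequality. For (4.3), split the Mellin integral at $x_0=T^{4/9}$. By the variation bound, the part with $x\le x_0$ is $O(x_0^{2-\sigma}/T)$. By Plancherel's theorem, the other part has squared $L^2$ norm $O(x_0^{7/4-2\sigma+\varepsilon})$. ∎

## 5. Proof of Theorem 1

Put $\lambda(z)=(\log z)^{3/5}(\log\log z)^{-1/5}$. Walfisz [W] proved that $\sum_{n\le z}\mu(n)\ll ze^{-c\lambda(z)}$. The same bound, with a smaller $c$, holds for $\nu$: split the sum over $jd^2\le z$ at $d=z^{1/4}$, and sum first over the long variable. In particular $\sum\mu(n)/n=\sum\nu(n)/n=0$.

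Littlewood's bound and Perron's formula also give
$$\sum_{n\le z}\mu(n)\ll z^{\Theta+\varepsilon},\qquad\sum_{n\le z}\nu(n)\ll z^{(1+\Theta)/2+\varepsilon}.$$
Finally, $\sum_{n\le z}|\nu(n)|\ll z\log2z$.

Put $R_1(x)=R(x)-2\mathcal K(x)-x$, so that $R-M_0=R_1-\frac\pi2x^2+x$. Insert this and Proposition 3.2 into (2.3). The linear terms vanish. Since $D(2)=2\zeta(3)\big(1+\sum_{\mathcal Y}f^{-1/2}\big)$, we have
$$\frac{m_1}{\zeta(2)\zeta(3)}-\frac\pi{2\zeta(2)}=c_1,\qquad\frac{m_2}{\zeta(3/2)\zeta(2)}=c_2.$$
Thus
$$E(B)=\sum_n\nu(n)M_1(B/n)+\sum_n\mu(n)R_1(B/n).$$

Each sum has the form $\sum a_nF(B/n)$. Here $F(0)=0$, $F(x)\ll x^{1-\delta+\varepsilon}$ for $x\ge1$, and $\operatorname{Var}_{[0,x]}F\ll x+x^\kappa$ for $x>0$. The parameters are $(\delta,\kappa)=(\frac1{22},\frac32+\varepsilon)$ for $M_1$ and $(\frac1{21},2)$ for $R_1$.

Let $1\le x_0\le B^{1/2}$. Estimate the terms $n\le B/x_0$ trivially, and apply partial summation on the remaining dyadic ranges. This gives
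$$\sum_na_nF(B/n)\ll Bx_0^{-\delta+\varepsilon}\log B+\sum_{\substack{z=2^jB/x_0\\ j\ge0}}\Big(\frac Bz+\frac{B^\kappa}{z^\kappa}\Big)\max_{z'\le2z}\Big|\sum_{n\le z'}a_n\Big|.$$

By Walfisz's bound, the last sum is $O(Bx_0e^{-c'\lambda(B)})$. Taking $x_0=e^{c''\lambda(B)}$ with $c''$ small proves (a).

For (b), put $\beta=(1-\Theta)/2$, so that $\eta=\beta/(12+22\beta)$. Take $x_0=B^{\eta/\delta}$. Up to factors $B^\varepsilon$, the first term is $B^{1-\eta}$. The last sum is then
$$B^{1-\beta+22\eta(1/2+\beta)}=B^{1-\eta}\ \text{ for }M_1,\qquad B^{1-2\beta+21\eta(1+2\beta)}\le B^{1-\eta}\ \text{ for }R_1.\qquad∎$$

## 6. The contribution of the flat points

Put $\omega=\rho/|y|$. This function is homogeneous of degree $0$, and $\omega\asymp1$. We have $D(s)=\sum_{y\neq0}\omega\rho^{1-2s}$. Define
$$A(r)=\sum_{0<\rho(y)\le r}\omega(y),\qquad \Xi(r)=\sum_{n\ge1}n^{-5/4}\cos\Big(2\pi nr-\frac{5\pi}8\Big),\qquad b_0=\frac{\Gamma(1/4)}{\pi^{5/4}}.$$

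**Lemma 6.1.** There is a constant $a_0$ such that, for $r\ge1$,
$$A(r)=a_0r^2+b_0r^{3/4}\Xi(r)+O(r^{2/3}).$$

*Proof.* The region $\rho\le1$ has the form $|u|\le1$, $|v|\le Y(u)$. By (2.1), near $u=1$ the function $Y(u)$ is $(2(1-u))^{1/4}$ times a power series in $(1-u)^{1/2}$ with constant term $1$. Together with Lemma 2.1, this gives $|Y''(u)|\asymp(1-|u|)^{-7/4}$ on $(-1,1)$.

Put $G(u)=\int_{|v|\le Y(u)}\omega(u,v)\,dv$ for $|u|\le1$, and $G(u)=0$ otherwise. Write $Y_m=rY(m/r)$. For an integer $m$ with $0<|m|\le r$, Euler's summation formula and the bounds $\nabla^j\omega\ll|y|^{-j}$ give
$$\sum_{|v|\le Y_m}\omega(m,v)=rG(m/r)-2\omega(m,Y_m)\psi(Y_m)+O(1/|m|).$$
The row $m=0$ gives $rG(0)+O(1)$.

The weights $\omega(m,Y_m)$ have bounded variation in $m$. So by (V2), the $\psi$-terms with $1-|m|/r\asymp\delta\ge1/r$ contribute $O(r^{2/3}\delta^{5/12}+r^{1/2}\delta^{7/8}+1)$. Summing dyadically, we get
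$$A(r)=r\sum_mG(m/r)+O(r^{2/3}).$$

The function $G$ is even and continuous, and it is smooth on $(0,1)$. Near $0$ we have $G'\ll\log(1/|u|)$ and $G''\ll1/|u|$. So a neighbourhood of $0$ contributes $O(\xi^{-2}\log2\xi)$ to the Fourier transform $\widehat G(\xi)$, for $\xi\ge1$.

Near $1$, $G(u)$ is $2^{5/4}(1-u)^{1/4}$ times a power series in $(1-u)^{1/2}$ with constant term $1$. The endpoint expansion of Fourier integrals [E, §2.8] therefore gives
$$\widehat G(\xi)=2\Gamma(\tfrac54)(\pi\xi)^{-5/4}\cos(2\pi\xi-\tfrac{5\pi}8)+O(\xi^{-7/4}).$$
Poisson summation completes the proof. ∎

We need one oscillatory integral. Let $\lambda>0$ and $L\ge1$. Integration by parts continues the integral below to an entire function of $\xi$, of polynomial growth in vertical strips. If $\operatorname{Re}\xi$ is bounded and $\tau=-\operatorname{Im}\xi\ge\max(1,4\pi\lambda L)$, then
$$\int_L^\infty r^{\xi-1}\cos\Big(2\pi\lambda r-\frac{5\pi}8\Big)dr=\frac{\lambda^{-\xi}}2\Big(\frac\tau{2\pi}\Big)^{\xi-\frac12}e^{i\tau-3\pi i/8}\big(1+O(\tau^{-1})\big)+O\Big(\frac{L^{\operatorname{Re}\xi}}\tau\Big).\tag{6.1}$$
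Indeed, for $0<\operatorname{Re}\xi<1$ the integral over $(0,\infty)$ equals $(2\pi\lambda)^{-\xi}\Gamma(\xi)\cos(\frac{\pi\xi}2-\frac{5\pi}8)$. Stirling's formula turns this into the main term. The integral over $(0,L)$ is continued and bounded by means of
$$\int_0^Lr^{\xi-1}e^{icr}dr=L^\xi e^{icL}\sum_{j\ge0}\frac{(-icL)^j}{\xi(\xi+1)\cdots(\xi+j)},\qquad c=\pm2\pi\lambda.$$

**Proposition 6.2.** The function $D$ has polynomial growth in vertical strips in $\sigma>\frac78$. Put
$$D^\flat(s)=b_0\,s\,(t/\pi)^{5/4-2s}e^{2it-3\pi i/8}\zeta(3-2s).$$
For $T\ge1$, locally uniformly in $\frac78<\sigma<1$, we have
$$\int_T^{2T}|D(s)-D^\flat(s)|^2dt\ll T^{9/2-3\sigma}.$$

*Proof.* Put $z=2s-1$, $\beta=\operatorname{Re}z>\frac34$ and $P(r)=A(r)-a_0r^2\ll r^{3/4}$. For $L\ge1$, partial summation and analytic continuation give
$$D(s)=\sum_{0<\rho\le L}\omega\rho^{-z}+\frac{2a_0L^{2-z}}{z-2}-\frac{P(L)}{L^z}+z\int_L^\infty P(r)r^{-z-1}dr.$$
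Taking $L=1$ proves the growth statement.

Now let $\beta<1$, $T\le t\le2T$ and $L=T^{3/4}$. It suffices to show that $D-D^\flat$ has root mean square $O(L^{4/3-\beta})$ on $[T,2T]$. The second and third terms above are $O(1)$.

*The finite sum.* The function $\Xi$ is Hölder continuous with exponent $\frac14$. So Lemma 6.1 gives $A(r+r^{-1/3})-A(r)\ll r^{2/3}$. Consider a dyadic range $\rho\asymp U\le L$, and note that $U/T\le U^{-1/3}$. Majorising the indicator function of $[T,2T]$ by a Fejér kernel, we obtain
$$\frac1T\int_T^{2T}\Big|\sum_{\rho\asymp U}\omega\rho^{-z}\Big|^2dt\ll U^{-2\beta}\,\#\{y_1,y_2:\rho_i\asymp U,\ \rho_1-\rho_2\ll U/T\}\ll U^{8/3-2\beta}.$$
The sum of the square roots over dyadic $U\le L$ is $O(L^{4/3-\beta})$.

*The error term of Lemma 6.1.* By Plancherel's theorem, its contribution to the last term has mean square $O(TL^{4/3-2\beta})=O(L^{8/3-2\beta})$.

*The term $b_0r^{3/4}\Xi(r)$.* Integrate termwise. For $n\le T/(2\pi L)$, apply (6.1) with $\xi=\frac74-2s$, $\tau=2t$ and $\lambda=n$. This gives the corresponding terms of the series for $D^\flat$, with total error $O(1)$.

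For larger $n$, the second derivative test on dyadic ranges of $r$ bounds the integral in (6.1) by $O(L^{3/4-\beta}T^{-1/2})$. So these $n$ contribute
$$\ll T\,(T/L)^{-1/4}L^{3/4-\beta}T^{-1/2}=L^{4/3-\beta}.$$
Their contribution to $D^\flat$ is $\ll T^{5/4-\beta}(T/L)^{\beta-1}=L^{4/3-\beta}$ as well. ∎

## 7. Proof of Theorem 2

Let $0.9\le\sigma\le0.92$ and $t\ge1$. The functional equation of $\zeta$ and Stirling's formula give
$$s\widetilde M_0(s)=\pi^{s-1}\frac{\Gamma(1-s/2)}{\Gamma(s/2)}\zeta(2-s)=\Big(\frac t{2\pi}\Big)^{1-s}e^{it}\zeta(2-s)\big(1+O(t^{-1})\big).$$
Put
$$\mathcal X(s)=\frac{b_0}4\,2^s\Big(\frac t\pi\Big)^{9/4-3s}e^{3it-3\pi i/8},\qquad\mathcal P(s)=\zeta(2-s)\zeta(3-2s),\qquad\mathcal Q(s)=\frac1{\zeta(s)\zeta(2s-1)}.$$
The series for $\mathcal P$ converges absolutely, and $|\mathcal P|\asymp1$. By (2.4),
$$\widetilde E=\mathcal X\mathcal P\mathcal Q+U_1\mathcal Q+\frac{U_2}{\zeta(s)}+O(t^{-1}),\tag{7.1}$$
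where $U_1=\widetilde M-\mathcal X\mathcal P$ and $U_2=\widetilde R-\widetilde M_0$. Propositions 6.2 and 4.3 give, uniformly in $0.9\le\sigma\le0.92$,
$$\int_T^{2T}\big(|U_1|^2+|U_2|^2\big)dt\ll T^{9/2-5\sigma}+T^{(7-8\sigma)/9+\varepsilon}\ll T^{11/2-6\sigma-1/60}.\tag{7.2}$$
For comparison, $\int_T^{2T}|\mathcal X|^2dt\asymp T^{11/2-6\sigma}$.

### Part (a)

Suppose that $\int_1^XE^2=o(X^{17/6})$. Then the integral defining $\widetilde E$ converges absolutely for $\sigma>\frac{11}{12}$. By Plancherel's theorem,
$$\int_{\mathbb R}|\widetilde E(\sigma+it)|^2dt=o\Big(\frac1{\sigma-11/12}\Big)\qquad(\sigma\downarrow\tfrac{11}{12}).\tag{7.3}$$

The fourth moment of $\zeta$ is uniformly bounded on compact ranges of abscissae in $(\frac12,1)$ [T, Ch. 7]. So $\zeta(2s-1)$ and $\zeta(s)\zeta(2s-1)$ have bounded mean square in our range.

Multiply (7.1) by $\zeta(s)\zeta(2s-1)$, and integrate absolute values over $[T,2T]$. Cauchy's inequality and (7.2) give
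$$T^{13/4-3\sigma}\ll T^{1/2}\Big(\int_T^{2T}|\widetilde E|^2dt\Big)^{1/2}+T^{13/4-3\sigma-1/120}.$$
Hence $\int_T^{2T}|\widetilde E|^2dt\gg T^{-6(\sigma-11/12)}$ for $T\ge T_0$, uniformly in $\frac{11}{12}<\sigma\le0.92$. Summing over dyadic $T$ contradicts (7.3). ∎

### Part (b)

**Lemma 7.1.** Let $F(x)\ll x^2$ be measurable on $[1,\infty)$. Suppose that $\widetilde F$ continues holomorphically, with polynomial growth in vertical strips, to $\sigma\ge\sigma_1>0$. For fixed $\sigma_2\ge\sigma_1$ and all $X,Y\ge1$,
$$\int_X^{2X}|F|^2\frac{dx}x\ll X^{2\sigma_1}\int_{\sigma=\sigma_1}|\widetilde F|^2\min\Big(1,\frac{Y^2}{|s|^2}\Big)dt+X^{2\sigma_2}\int_{\sigma=\sigma_2}|\widetilde F|^2\min\Big(1,\frac{|s|^2}{Y^2}\Big)dt.$$

*Proof.* The function $e^{\varepsilon s^2}\widetilde F(s)$ is the Mellin transform of a Gaussian smoothing $F_\varepsilon$ of $F$, and $F_\varepsilon\to F$ almost everywhere as $\varepsilon\to0$. In the inversion integral for $F_\varepsilon$, write
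$$1=\frac Y{s+Y}+\frac s{s+Y}.$$
Move the two parts to the lines $\sigma_1$ and $\sigma_2$ respectively, and apply Plancherel's theorem to each. Then let $\varepsilon\to0$ and use Fatou's lemma. ∎

Assume that $\Theta<\frac56$. Fix $\delta>0$ so that $\sigma_1=\frac{11}{12}-\delta$ and $\sigma_2=\frac{11}{12}+\delta$ lie in $[0.9,0.92]$, and so that $\sigma_1>(1+\Theta)/2$.

By (2.4) and Propositions 4.3 and 6.2, $\widetilde E$ is holomorphic and of polynomial growth for $\sigma\ge\sigma_1$. Indeed, the poles at $2$ and $3/2$ have been subtracted, and the simple pole of $\widetilde M_0$ at $1$ is cancelled by $1/\zeta(s)$.

Let $\mathcal P_K$ and $\mathcal Q_K$ be the truncations of the series $\mathcal P=\sum k^{s-2}n^{2s-3}$ and $\mathcal Q=\sum\nu(m)m^{-s}$ to $k,n,m\le K$. Then
$$\mathcal P_K\mathcal Q_K=\sum_r\gamma_K(r)r^{s-11/12}.$$
In $\widetilde E_K$, take $B^{1/3}$ as the variable of integration. Apply (6.1) with $L=1$, $\xi=\frac{11}4-3s$, $\tau=3t$ and $\lambda=\frac32(2r)^{1/3}$. Since $c_3\sqrt{3/2}\;2^{-11/12}=b_0/4$, we obtain, for $t\geq1$ on the lines $\sigma_1$ and $\sigma_2$,
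$$\widetilde E_K=\mathcal X\mathcal P_K\mathcal Q_K+O_K(t^{-1}).\tag{7.4}$$
Moreover, $\widetilde E_K$ is entire and of polynomial growth.

Next we approximate $\mathcal Q$ in mean square. For $\sigma>\frac34$,
$$\sum_m\nu(m)^2m^{-2\sigma}=\prod_p(1+p^{-2\sigma})(1+p^{2-4\sigma})<\infty.\tag{7.5}$$
Let $\sigma\in\{\sigma_1,\sigma_2\}$ and $T\le t\le2T$. In the identity
$$\sum_m\nu(m)m^{-s}e^{-m/\sqrt T}=\frac1{2\pi i}\int_{(2)}\mathcal Q(s+w)\Gamma(w)T^{w/2}dw,$$
move the contour slightly to the left of $0$. By Littlewood's bound, the sum equals $\mathcal Q(s)+o(1)$. The mean value theorem for Dirichlet series [MV] then gives
$$\limsup_{T\to\infty}\frac1T\int_T^{2T}|\mathcal Q-\mathcal Q_K|^2dt\le\sum_{m>K}\nu(m)^2m^{-2\sigma}.$$

Also $\mathcal P_K\to\mathcal P$ uniformly. Combining these facts with (7.1), (7.2) and (7.4), we find positive numbers $\epsilon_K\to0$ such that
$$\int_T^{2T}|\widetilde E-\widetilde E_K|^2dt\le\epsilon_KT^{11/2-6\sigma}\qquad(\sigma\in\{\sigma_1,\sigma_2\},\ T\ge T_0(K)).$$
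The same bound holds for negative $t$, by conjugation.

Apply Lemma 7.1 to $E-E_K$ with $Y=X^{1/3}$, and sum over dyadic $T$. This gives
$$\int_X^{2X}|E-E_K|^2\frac{dB}B\ll X^{11/6-2\delta}\big(\epsilon_KY^{6\delta}+O_K(1)\big)+X^{11/6+2\delta}\big(\epsilon_KY^{-6\delta}+O_K(Y^{-2})\big).$$
For fixed $K$, the right side is $(2\epsilon_K+o(1))X^{11/6}$ as $X\to\infty$. Summing over dyadic ranges of $B$ proves the first assertion of (b).

Cosines with distinct frequencies are asymptotically orthogonal, so
$$\int_1^XE_K^2\,dB=\Big(\tfrac3{17}c_3^2\sum_r\gamma_K(r)^2+o(1)\Big)X^{17/6}.$$
On the group $\mathbb Q_{>0}$, the function $\gamma$ is the convolution of an $\ell^1$ function, coming from $k$ and $n$, with a function coming from $m$ that lies in $\ell^2$ by (7.5). By Young's inequality, $\gamma\in\ell^2$ and $\gamma_K\to\gamma$ in $\ell^2$.

Letting $K\to\infty$ gives $\int_1^XE^2\,dB=(C+o(1))X^{17/6}$. Finally, $C>0$ by part (a). ∎

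## References

- [A] L. Alpöge (with Claude), Announcement of a proof of the Riemann hypothesis, with Lean formalization, 20 November 2026, alpo.ge/remark.pdf.
- [Ba] W. D. Banks, *The Alpöge–Claude proof of the Riemann hypothesis*, arXiv:2612.09198.
- [BBS] R. de la Bretèche, T. D. Browning and P. Salberger, *Counting rational points on the Cayley ruled cubic*, Eur. J. Math. 2 (2016), 55–72; arXiv:1410.3855.
- [E] A. Erdélyi, *Asymptotic Expansions*, Dover, 1956.
- [GL] N. Gubela and J. Lyczak, *The Batyrev–Tschinkel conjecture for a non-normal cubic surface and its symmetric square*, arXiv:2011.14466.
- [HMM] S. Herrero, T. Martínez and P. Montero, *Counting rational points on Hirzebruch–Kleinschmidt varieties over number fields*, arXiv:2407.19408.
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
- [K] E. Krätzel, *Lattice Points*, Kluwer, 1988.
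- [Mar] T. Maruyama, *Height zeta functions of projective bundles*, arXiv:1511.09266.
- [May] E. Mayanskiy, *Rational points on non-normal hypercubics*, arXiv:1705.08149.
- [MV] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.
- [O] OpenAI, *The quasi-Riemann hypothesis: a zero-free half-plane* $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
- [R] B. Randol, *A lattice-point problem*, Trans. Amer. Math. Soc. 121 (1966), 257–268.
- [Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.
- [T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
- [W] A. Walfisz, *Weylsche Exponentialsummen in der neueren Zahlentheorie*, Berlin, 1963.
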